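\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A note on subset sums with few representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the largest of $n$ positive integers can be if no integer is the sum of more than $g$ subsets of them. When $g/n\to\infty$ and $g=2^{o(n)}$, we show that the answer is $(\sqrt{2/\pi}+o(1))2^n/(g\sqrt n)$. Thus the Erd\H{o}s--Moser bound, with the constant of Dubroff, Fox and Xu, is asymptotically exact in this range. For $g\le n$ we improve on the cube-root saving of Alexeev by a factor $g^{1/6-o(1)}$.
\end{abstract}
\maketitle

Let $f_g(n)$ be the least $N$ for which there is an $n$-element set $A\subseteq\{1,\ldots,N\}$ such that no integer is the sum of more than $g$ subsets of $A$. The case $g=1$ is the distinct subset sums problem. Erd\H{o}s and Moser \cite{EM} proved that $f_1(n)=\Omega(2^n/\sqrt n)$. Dubroff, Fox and Xu \cite{DFX} obtained this bound with the constant $\sqrt{2/\pi}-o(1)$, found earlier in unpublished work of Elkies and Gleason, and Chakraborty \cite{Chak} recently raised the constant by a very small amount. On the construction side, the conjecture of Erd\H{o}s that $f_1(n)=\Omega(2^n)$ was disproved by the AI system GPT-6 Astra (see \cite{AB}), and Alexeev \cite{Alex} showed that $f_1(n)=O(2^n/n^{1/3})$. The main question left is whether the full saving of $\sqrt n$ permitted by the central limit theorem can be achieved.

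The same gap is present for larger $g$. The proofs in \cite{DFX} lose only a factor $g$, and adjoining an element to a set at most doubles the largest number of representations. For $g=2^{o(n)}$ the known results therefore give
\begin{equation}\label{known}
\left(\sqrt{\frac2\pi}-o(1)\right)\frac{2^n}{g\sqrt n}\ \le\ f_g(n)\ \le\ O\left(\frac{2^n}{g\,n^{1/3}}\right).
\end{equation}

In this note we close this gap as soon as $g$ is linear in $n$, which is only logarithmic in the size of the integers involved.

\begin{theorem}\label{main}
Let $g=2^{o(n)}$. If $g=\Omega(n)$, then $f_g(n)=\Theta(2^n/(g\sqrt n))$. If $g/n\to\infty$, then
\[f_g(n)=\left(\sqrt{\frac2\pi}+o(1)\right)\frac{2^n}{g\sqrt n}.\]
\end{theorem}

Equivalently, for $\log N\le g\le N^{o(1)}$, the first statement says that the largest subset of $\{1,\ldots,N\}$ with at most $g$ representations of each sum has $\log_2(gN)+\frac12\log_2\log_2N+O(1)$ elements. The second statement may be compared with the asymptotics of Cilleruelo, Ruzsa and Vinuesa \cite{CRV} for Sidon sets of large multiplicity. It shows that no argument which loses only a factor $g$ for all $g$ can improve the constant of \cite{DFX}.

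We also narrow the gap in \eqref{known} whenever $g$ tends to infinity, however slowly.

\begin{theorem}\label{small}
For $1\le g\le n$,
\[f_g(n)=O\left(\frac{(\log 2g)^{2/3}}{g^{1/6}}\cdot\frac{2^n}{g\,n^{1/3}}\right).\]
\end{theorem}

For $g=n^{\alpha}$ the saving over $2^n/g$ is $n^{1/3+\alpha/6-o(1)}$, which runs from Alexeev's exponent at $\alpha=0$ to that of Erd\H{o}s and Moser at $\alpha=1$. We do not improve either bound for $g=1$, where the correct exponent remains open.

The lower bound in Theorem~\ref{main} is the second proof of \cite{DFX}, which rests on the following case of the vertex-isoperimetric inequality \cite{Harper}.

\begin{theorem}[Harper]\label{harper}
Let $\mathcal F$ consist of exactly half of the subsets of an $n$-element set. At least $\binom{n}{\lfloor n/2\rfloor}$ subsets outside $\mathcal F$ differ from a member of $\mathcal F$ in a single element.
\end{theorem}

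For the upper bounds we work in groups with torsion and pass to the integers at the end. The \emph{multiplicity} of a list of elements of an abelian group is the largest number of sublists having the same sum. Replacing $A$ by $\{1\}\cup\{2a:a\in A\}$ does not change the multiplicity, so
\begin{equation}\label{double}
f_g(n+1)\le 2f_g(n).
\end{equation}

\begin{lemma}\label{embed}
Let $G$ be a product of $d\ge1$ finite cyclic groups and let $\tau\ge1$. Suppose that the list $h_1,\ldots,h_b\in\Z\times G$ has multiplicity at most $g$, and that each first coordinate has absolute value at most $\tau$. Then, for all $n\ge b+d\lceil4\log_2(b+d)\rceil$,
\[f_g(n)\le(1+O(1/b))\,\tau|G|\,2^{n-b}.\]
\end{lemma}

\begin{proof}
Put $\ell=\lceil4\log_2(b+d)\rceil$. By \eqref{double} we may take $n=b+d\ell$. Negating some $h_j$ only translates the sums, so we may assume that the first coordinate $t_j$ of $h_j$ is nonnegative. Write $G=\prod_{i=1}^d\Z/p_i\Z$, and represent the coordinate of $h_j$ in the $i$th factor by an integer $c_{ij}\in[(2j+1)p_i,(2j+2)p_i)$. Let
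\[R_i=(2^\ell+2(b+1)^2)p_i,\qquad P_i=R_1\cdots R_{i-1},\qquad P=R_1\cdots R_d.\]
Let $A$ consist of the $b$ integers $a_j=t_jP+\sum_ic_{ij}P_i$ and the $d\ell$ integers $2^kp_iP_i$ with $1\le i\le d$ and $0\le k<\ell$. These are distinct, since the numbers $\lfloor c_{1j}/p_1\rfloor$ are distinct odd integers greater than $1$.

When elements of $A$ are added in the mixed radix $R_1,\ldots,R_d$, the total in position $i$ is less than $(b(b+3)+2^\ell)p_i\le R_i$, so there are no carries. A subset sum therefore determines the sum of the corresponding $h_j$. This leaves at most $g$ choices for the $a_j$ used, and each choice determines the rest of the subset. Finally, $\max A\le(\tau+(2b+2)2^{-\ell})P$ and $P\le e^{2/(b+d)}|G|2^{d\ell}$.
\end{proof}

To prove Theorem~\ref{main} we take almost all of the integers to be nearly equal, so that their subset sums fall into levels of binomial size. We then add random elements to spread the sums evenly within every level at once. The next lemma provides these elements. It uses the exponential potential of Guruswami, H\aa stad, Sudan and Zuckerman \cite{GHSZ} from list decoding (see also \cite{LW}). That method by itself handles one level. To handle all of them we combine it with a count of affinely dependent tuples in the manner of Odlyzko \cite{Odl}.

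\begin{lemma}\label{smooth}
Fix $0<\epsilon\le1/4$ and let $n$ be sufficiently large. Let $p\le2^n$ be an odd prime and let $\rho\le2^{-\epsilon n/2}$. Suppose we are given at most $n$ sets $B_k\subseteq\F_p$, each of size at most $\rho p$, whose union has size at most $2\sqrt n\,\rho p$. If $r\le n$ and $\mu=2^r\rho\ge n/\epsilon^2$, then there is $u\in\F_p^r$ such that, for all $k$ and all $s\in\F_p$,
\[|\{x\in\{0,1\}^r: s-u\cdot x\in B_k\}|\le(1+3\epsilon)\mu.\]
\end{lemma}

\begin{proof}
For $B\subseteq\F_p$ and $u_1,\ldots,u_j\in\F_p$, let $X_j^B(s)$ be the number of $x\in\{0,1\}^j$ with $s-\sum_ix_iu_i\in B$. Put $\Phi_j^B(\lambda)=\E_s\exp(\lambda X_j^B(s))$, with $s$ uniform in $\F_p$. Since $X_{j+1}^B(s)=X_j^B(s)+X_j^B(s-u_{j+1})$, a uniformly random $u_{j+1}$ satisfies
\begin{equation}\label{square}
\E_{u_{j+1}}\Phi_{j+1}^B(\lambda)=\Phi_j^B(\lambda)^2.
\end{equation}
We write $X_j^k$ for $X_j^{B_k}$ and $\Phi_j^k$ for $\Phi_j^{B_k}(\epsilon)$. Let $q$ be the least integer for which $\nu=2^q\rho\ge n^{1/4}$. Then $\nu<2n^{1/4}$ and $\epsilon n/2\le q\le r$. Put $T=64n^{3/4}$ and $E=\exp((e^\epsilon-1)\nu)$, and choose $u_1,\ldots,u_q$ independently and uniformly.

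We first bound the contribution to $\Phi_q^k$ of the values larger than $T$. Let $B$ be the union of the $B_k$. By \eqref{square} and Jensen's inequality,
\[\E\log\Phi_q^B(1)\le2^q\log\left(1+(e-1)|B|/p\right)\le 2(e-1)\sqrt n\,\nu\le T/8.\]
As $\log\Phi_q^B(1)\ge0$, with probability at least $3/4$ it is at most $T/2$. In that case, since $X_q^k\le X_q^B$, every $k$ satisfies
\begin{equation}\label{tail}
\E_s\left[e^{\epsilon X_q^k(s)}\mathbf 1_{X_q^k(s)>T}\right]\le e^{-T/2}\Phi_q^B(1)\le1.
\end{equation}

For the values at most $T$, fix $k$, let $s$ be random as well, and let $Y$ be the set of points $x\in\{0,1\}^q$ counted by $X_q^k(s)$. If $x_1,\ldots,x_t$ are affinely independent over $\F_p$, then the residues $s-u\cdot x_i$ are independent and uniform, so all $t$ points lie in $Y$ with probability at most $\rho^t$. Since $e^{\epsilon|Y|}=\sum_{Z\subseteq Y}(e^\epsilon-1)^{|Z|}$, it follows that
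\[\E\left[e^{\epsilon|Y|}\mathbf 1_{Y\text{ affinely independent}}\right]\le\sum_{t\ge0}\binom{2^q}{t}\rho^t(e^\epsilon-1)^t\le E.\]

Call an affinely independent tuple $(x_1,\ldots,x_t)$ in $\{0,1\}^q$ \emph{special} if its affine span contains a further point $x=\sum_ic_ix_i$ of $\{0,1\}^q$. We claim that a uniformly random $t$-tuple is special with probability at most $(2q)^t(3/4)^{q-t}$. Indeed, a special tuple restricts to an affine basis on some set $J$ of $t-1$ coordinates. There are at most $(2q)^t$ choices for $J$ and the restriction of $x$ to $J$. Fix one, and condition on the restrictions of the $x_i$ to $J$. This determines the $c_i$, and we may assume that two of them, say $c_1$ and $c_2$, are nonzero, as otherwise $x$ is one of the $x_i$. Since $p$ is odd, the residues $0,c_1,c_2,c_1+c_2$ take at least three values. So, independently for each coordinate outside $J$, the sum $\sum_ic_ix_i$ has its entry in $\{0,1\}$ with probability at most $3/4$. This proves the claim.

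If $Y$ is affinely dependent and $|Y|\le T$, then $Y$ contains a special tuple of length at most $T$. The probability of this is at most
\[\sum_{1\le t\le T}\nu^t(2q)^t(3/4)^{q-t}\le T(3q\nu)^T(3/4)^q\le e^{-\epsilon T},\]
because $T\log n=o(q)$. Hence $\E[e^{\epsilon|Y|}\mathbf 1_{|Y|\le T}]\le2E$. We sum over $k$, apply Markov's inequality with failure probability $1/2$, and combine the result with \eqref{tail}. This gives a choice of $u_1,\ldots,u_q$ for which $\Phi_q^k\le5nE$ for every $k$.

The remaining elements are chosen one at a time. By \eqref{square}, for each $j\ge q$ there is a choice of $u_{j+1}$ with $\sum_k\Phi_{j+1}^k/(\Phi_j^k)^2\le n$, and then $n\Phi_{j+1}^k\le(n\Phi_j^k)^2$ for every $k$. Therefore
\[\log\Phi_r^k\le2^{r-q}\log(5n^2E)=(e^\epsilon-1+o(1))\mu.\]
For any single $s$ we have $e^{\epsilon X_r^k(s)}\le p\,\Phi_r^k$. Using $\log p\le n\le\epsilon^2\mu$ and $e^\epsilon-1\le\epsilon+\epsilon^2$, we conclude that $X_r^k(s)\le(1+2\epsilon+o(1))\mu$.
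\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $A\subseteq\{1,\ldots,N\}$ has size $n$ and multiplicity at most $g$. Order the subsets of $A$ by their sums, breaking ties arbitrarily. Let $\mathcal F$ be the first half and let $\sigma$ be the largest sum in $\mathcal F$. Every subset given by Theorem~\ref{harper} has its sum in $[\sigma,\sigma+N]$. Hence $\binom{n}{\lfloor n/2\rfloor}\le g(N+1)$, which gives the lower bound in \eqref{known}.

For the upper bound, fix $0<\epsilon\le1/4$ and suppose that $2n/\epsilon^2\le g\le2^{\epsilon n/3}$. Put
\[r=\lfloor\epsilon n\rfloor,\qquad m=n-r-\lceil4\log_2n\rceil,\qquad \beta=\binom{m}{\lfloor m/2\rfloor}.\]
Let $p$ be the least prime that is at least $(1+3\epsilon)2^r\beta/g$. By the prime number theorem $p$ is asymptotic to this quantity, and $2^m\le p\le2^n$ for large $n$. For $0\le k\le m$, let $B_k\subseteq\F_p$ consist of the integers in $[0,2^m)$ having exactly $k$ ones in binary. With $\rho=\beta/p$ we have $\rho\le2^{-\epsilon n/2}$ and $g/2\le\mu\le g/(1+3\epsilon)$. The union of the $B_k$ has size $2^m\le2\sqrt n\,\beta$. So Lemma~\ref{smooth} applies and gives $u_1,\ldots,u_r$.

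Consider the $m+r$ elements
\[(1,2^i)\quad(0\le i<m),\qquad(0,u_j)\quad(1\le j\le r)\]
of $\Z\times\F_p$. The representations of $(k,s)$ correspond bijectively to the $x\in\{0,1\}^r$ with $s-u\cdot x\in B_k$, so this list has multiplicity at most $g$. Lemma~\ref{embed}, with $d=\tau=1$, now yields
\begin{equation}\label{upper}
f_g(n)\le(1+o(1))\,p\,2^{n-m-r}=\left(\frac{1+3\epsilon}{\sqrt{1-\epsilon}}\sqrt{\frac2\pi}+o(1)\right)\frac{2^n}{g\sqrt n}.
\end{equation}
If $g/n\to\infty$, then $\epsilon$ may be taken arbitrarily small, which proves the second statement. Taking $\epsilon=1/4$ proves the first statement for $g\ge32n$. For $g=\Omega(n)$ with $g<32n$, apply \eqref{upper} with $\lfloor g/32\rfloor$ in place of $n$ and then use \eqref{double}.
\end{proof}

Theorem~\ref{small} will follow from Theorem~\ref{main} and the next result, which enlarges any example without increasing its multiplicity.

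\begin{theorem}\label{transfer}
There is an absolute constant $C$ such that, for all $g\ge1$ and $n\ge m\ge1$,
\[\frac{f_g(n)}{2^n}\le C\left(\frac{m\log^2(2m)}{n}\right)^{1/3}\frac{f_g(m)}{2^m}.\]
\end{theorem}

The case $m=g=1$ is Alexeev's bound. The idea of replacing one coordinate by a block of lighter ones comes from the disproof of Erd\H{o}s' conjecture \cite{AB}. Our block is a Galton board with about $k$ columns and $k^2$ rows, and its size $k^3$ accounts for the cube root, much as in the overhang problem \cite{PPTWZ}. We have not seen the details of \cite{Alex}, whose construction may be similar, and we claim no novelty for the case $m=1$.

Let $H$ be an abelian group containing $\Z$ as a subgroup of finite index. The \emph{weight} $w\colon H\to\mathbb Q$ is the unique homomorphism that is the identity on $\Z$. A \emph{digit} is a pair $(h,Q)$, where $h\in H$ and the \emph{range} $Q\ge2$ is a power of two. Its weight is $w(h)$. A \emph{system} is a finite list of digits $(h_j,Q_j)$. Its multiplicity is the largest number of ways of writing an element of $H$ as $\sum_jx_jh_j$ with integers $0\le x_j<Q_j$, and its \emph{cost} is $[H:\Z]/\prod_jQ_j$.

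\begin{lemma}\label{halve}
Let $(h,Q)$ be a digit in a system of multiplicity at most $g$, and let $k,\kappa$ be positive integers with $2k\mid Q$. In a suitable group $H'\supseteq H$ we can replace $(h,Q)$ by two digits of range $Q$ and weight $w(h)/2$, together with at most $4k^3\kappa$ digits of range $2$ and weight $w(h)Q/(2k)$, so that the multiplicity is still at most $g$. Moreover, the cost is multiplied by at most $1+2^{-\kappa}$, and $H'/H$ is generated by at most $8k^2\kappa$ elements.
\end{lemma}

\begin{proof}
Let $T=2k^2\kappa$. The board has a node $(i,j)$ for each $|i|<k$ and $0\le j<T$, so it has $M=(2k-1)T\le4k^3\kappa$ nodes. We place an integer number $z$ of tokens, possibly negative, at $(0,0)$. A node holding $c_{i,j}$ tokens sends $r_{i,j}$ of them to $(i+1,j+1)$ and $l_{i,j}$ of them to $(i-1,j+1)$, where $r_{i,j}$ and $l_{i,j}$ are any integers with sum $c_{i,j}$. Tokens reaching the columns $\pm k$ are removed. Let $R=\sum_{|i|<k}c_{i,T}$ be the number of tokens left at the end. Given such a flow and one more integer $\phi$, put
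\[y'=\phi+QR,\qquad y''=\phi-Qz,\qquad y_{i,j}=r_{i,j}-l_{i,j}.\]
The resulting vectors $y=(y',y'',(y_{i,j}))$ form a subgroup $\Gamma$ of $\Z^{M+2}$. The linear form
\[t(y)=\frac{y'+y''}{2}+\frac{Q}{2k}\sum_{i,j}y_{i,j}\]
takes integer values on $\Gamma$. We claim that
\begin{equation}\label{strip}
0<|t(y)|<Q\quad\text{if }y\in\Gamma\setminus\{0\},\ \ |y'|,|y''|<Q\ \text{ and all }|y_{i,j}|\le1.
\end{equation}
By symmetry we may assume that $z\ge0$. Since $y_{i,j}\equiv c_{i,j}\pmod 2$, each node splits its tokens as evenly as possible, and by induction all $r_{i,j}$ and $l_{i,j}$ are nonnegative. If $z=0$, they all vanish and $t(y)=\phi=y'=y''$, as required. If $z\ge1$, the bounds on $y'$ and $y''$ give $Q(z-1)<\phi<Q(1-R)$. As $R\ge0$, this forces $z=1$, $R=0$ and $0<\phi<Q$. The single token is therefore removed at one of the two sides, so its total displacement $\sum y_{i,j}$ is $\pm k$. Hence $t(y)$ is $\phi$ or $\phi-Q$, which proves \eqref{strip}.

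Next we compute the index of $\Gamma$. The integers $\phi$, $z$ and $r_{i,j}$ are free parameters. We have $y_{i,j}=2r_{i,j}-c_{i,j}$, where $c_{i,j}$ depends only on $z$ and the earlier rows. So the map $(\phi,z,(r_{i,j}))\mapsto(\phi,z,(y_{i,j}))$ has determinant $2^M$. In the new variables, $R$ equals $\theta z$ plus a linear form in the $y_{i,j}$, where $\theta$ is the probability that a simple random walk from $0$ stays in $(-k,k)$ for $T$ steps. Thus
\[[\Z^{M+2}:\Gamma]=2^M\left|\det\begin{pmatrix}1&Q\theta\\1&-Q\end{pmatrix}\right|=2^MQ(1+\theta).\]
From any starting point the expected exit time of the walk is at most $k^2$, so it survives $2k^2$ steps with probability at most $1/2$. Hence $\theta\le2^{-\kappa}$.

Let $e',e'',e_{i,j}$ be the standard basis of $\Z^{M+2}$. For $|i|\le k-2$ and $j\le T-2$, take $z=\phi=0$ and the flow whose only nonzero entries are $r_{i,j}=l_{i+1,j+1}=1$ and $l_{i,j}=r_{i-1,j+1}=-1$. It shows that $2e_{i,j}-e_{i-1,j+1}-e_{i+1,j+1}\in\Gamma$. Therefore $\Z^{M+2}/\Gamma$ is generated by $e'$, $e''$, the first row, and the two leftmost nodes of each later row. This is at most $4T=8k^2\kappa$ elements.

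Now define
\[H'=(H\oplus\Z^{M+2})/\{(t(y)h,-y):y\in\Gamma\}.\]
Then $H$ embeds in $H'$, the quotient is $\Z^{M+2}/\Gamma$, and $y\in\Z^{M+2}$ has weight $t(y)w(h)$. Replace $(h,Q)$ by the digits $(e',Q)$, $(e'',Q)$ and $(e_{i,j},2)$. They have the stated weights, and the cost is multiplied by $1+\theta$.

It remains to bound the multiplicity. Take distinct representations $(x_\alpha,\xi_\alpha)$ of one element of $H'$, where $x_\alpha\in\Z^{M+2}$ lists the coefficients of the new digits and $\xi_\alpha$ lists the others. All differences $x_\alpha-x_\beta$ lie in $\Gamma$. By \eqref{strip}, the numbers $t_\alpha=t(x_\alpha)-\min_\beta t(x_\beta)$ are integers in $[0,Q)$, and $t_\alpha=t_\beta$ only if $x_\alpha=x_\beta$. Giving $h$ the coefficient $t_\alpha$, the pairs $(t_\alpha,\xi_\alpha)$ are then distinct representations of one element of $H$ in the old system. So there are at most $g$ of them.
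\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $\{a_1,\ldots,a_m\}$ have multiplicity at most $g$ and largest element $N=f_g(m)$. Let $Q=2^s$ with $s\ge1$. Adjoin to $\Z$ elements $h_1,\ldots,h_m$ subject only to the relations $(Q/2)h_j=a_j$. The resulting group contains $\Z$ with index $(Q/2)^m$. The class of $\sum_jx_jh_j$ modulo $\Z$ determines each $x_j$ modulo $Q/2$. So the system of digits $(h_j,Q)$ has multiplicity at most $g$ and cost $2^{-m}$. We call these digits \emph{long}. Their weights are at most $2N/Q$.

We carry out $s$ rounds, numbered $i=0,\ldots,s-1$. At the start of round $i$ there are $m2^i$ long digits, each of weight at most $2N/(2^iQ)$. To each of them we apply Lemma~\ref{halve} with
\[k_i=Q/2^{i+1},\qquad \kappa_i=\lceil\log_2m\rceil+2i+1,\]
and we take the two new digits of weight $w(h)/2$ to be the long digits of the next round. The other new digits have weight at most $2N/Q$. After the last round there are $mQ$ long digits, each of weight at most $2N/Q^2$. Over all rounds, the cost is multiplied by at most $\exp(\sum_im2^{i-\kappa_i})\le e$.

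Finally, replace each long digit $(h,Q)$ by the elements $h,2h,\ldots,2^{s-1}h$. Together with the other digits, this gives a list of $b$ elements in a group $H$. The list has multiplicity at most $g$, its weights lie in $(0,2N/Q]$, and $[H:\Z]\le e\,2^{b-m}$. Here
\[b\le mQs+\sum_im2^i\cdot4k_i^3\kappa_i=O(mQ^3\log 2m),\]
and $H$ has a generating set of size
\[d\le m+1+\sum_im2^i\cdot8k_i^2\kappa_i=O(mQ^2\log2m).\]
Write $w(H)=v^{-1}\Z$ and $G=\ker w$. Then $H\cong\Z\times G$ with first coordinate $vw$, the group $G$ is a product of $d$ finite cyclic groups (some possibly trivial), and $v|G|=[H:\Z]$. Lemma~\ref{embed} with $\tau=2Nv/Q$ gives
\[f_g(n)=O\left(\frac NQ\,[H:\Z]\,2^{n-b}\right)=O\left(\frac{N2^{n-m}}{Q}\right)\]
whenever $n\ge b+d\lceil4\log_2(b+d)\rceil$. Since $\log(b+d)=O(Q\log2m)$, this condition holds if $n\ge C_0mQ^3\log^2(2m)$ for a suitable absolute constant $C_0$. Taking the largest power of two $Q\ge2$ that satisfies this inequality proves the theorem. If there is no such $Q$, the theorem follows from \eqref{double}.
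\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
If $g$ is bounded by an absolute constant, apply Theorem~\ref{transfer} with $m=1$. Otherwise let $m=\lfloor g/32\rfloor\le n$. By \eqref{upper} with $\epsilon=1/4$ we have $f_g(m)/2^m=O(g^{-3/2})$. Theorem~\ref{transfer} then gives
\[\frac{f_g(n)}{2^n}=O\left(\left(\frac{g\log^2(2g)}{n}\right)^{1/3}g^{-3/2}\right)=O\left(\frac{(\log2g)^{2/3}}{g^{7/6}\,n^{1/3}}\right).\qedhere\]
\end{proof}

\end{document}
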